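# The measured Lefschetz number of a foliation, one box at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez López and Kordyukov defined Lefschetz and coincidence numbers for maps of a foliated manifold with an absolutely continuous transverse invariant measure. We give a short elementary proof that these numbers are well defined. We perform a homotopy in one foliation chart at a time, which reduces invariance to the classical coincidence index on each plaque. The proof also repairs a gap caused by holonomy: the "ls-transverse" representatives used in the original definition need not exist. We replace ls-transversality by a weaker rank condition that can always be achieved.

## 1. Introduction

### Known results

Let $\mathcal F$ be a foliation of a closed manifold, with a transverse invariant measure $\Lambda$. Following Connes [C], Heitsch and Lazarov [HL] defined an analytic Lefschetz number for leaf preserving diffeomorphisms. They proved a fixed point formula when the fixed set is transverse to $\mathcal F$.

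That transversality cannot always be arranged. For $\Lambda$ given by a continuous density, Álvarez López and Kordyukov [AK] defined a topological Lefschetz number, and more generally a coincidence number. One deforms a pair of maps along the leaves until it is *ls-transverse* to the diagonal, and then integrates the signs of its leafwise simple coincidences against $\Lambda$. Their main theorem [AK, Theorem 13.1] says that this integral is finite and is the same for homotopic ls-transverse pairs.

To my knowledge, theirs is the only proof. It develops plaquewise topologies on spaces of maps and their Baire property, an approximation theorem, a globalization theorem and two transversality theorems. It then makes the homotopy smooth and ls-transverse, orients the resulting cobordism, and applies Stokes' formula to approximations of $\Lambda$.

Related work treats vector fields on measured foliations [B], coincidences for Riemannian foliations [M], and almost everywhere transverse intersections of measured solenoids [MP].

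### What is new

1. **A simpler proof.** Section 3 contains the whole proof. It uses Sard's theorem, the area formula and the classical coincidence index, and no result of [AK]. Homotopies are never smoothed or made transverse. There is no Baire argument, cobordism, differential form or transverse orientation.

2. **A stronger statement.** Finiteness and invariance hold for a larger class of pairs, which we call regular. The density of $\Lambda$ need only be locally bounded. As in [AK], the foliation need only be $C^1$.

3. **A correction.** Every pair is homotopic to a regular one. In contrast, and contrary to a claim in [AK], a leaf preserving diffeomorphism need not have an ls-transverse representative (Section 5). Section 4 determines exactly when one exists.

The ingredients are familiar. Cutting a homotopy into pieces with small support is modelled on the fragmentation of isotopies. Lemma 3 adapts the usual chart-by-chart general position argument [H]. Almost everywhere transversality appears in [MP] and in a remark in [AK, §8].

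## 2. Statement

Let $(M,\mathcal F)$ and $(M',\mathcal F')$ be $C^r$ foliated manifolds, $1\le r\le\infty$, both with leaves of dimension $p$. Assume that $M$ is closed, and let $q=\operatorname{codim}\mathcal F$. The main case is $(M',\mathcal F')=(M,\mathcal F)$.

A *box* of $\mathcal F$ is a foliation chart $U\cong T\times\mathbb R^p$, with $T\subset\mathbb R^q$ open. It has a projection $\pi:U\to T$ and plaques $P_t=\pi^{-1}(t)$. Projections of boxes of $\mathcal F'$ are written $\pi'$. A leaf meets a box in countably many plaques, so a connected subset of the box that lies in one leaf lies in one plaque. Hence a continuous (or $C^1$) map from a manifold to $M'$, with image in a leaf, is continuous (or $C^1$) as a map to that leaf.

Let $\Lambda$ be a transverse invariant measure of $\mathcal F$ which, on each $T$, has a locally bounded density with respect to Lebesgue measure.

**Pairs.** A *pair* $f=(\phi,\psi)$ consists of continuous maps $\phi,\psi:M\to M'$ such that:

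- each leaf of $\mathcal F$ is sent by $\phi$ and $\psi$ into one and the same leaf of $\mathcal F'$;
- the maps are *transversely $C^1$*: for every box of $\mathcal F'$, the maps $\pi'\phi$ and $\pi'\psi$ are $C^1$ where defined.

A pair also carries a *sign convention*: a bijection, continuous in $x$, between the orientations of $T_x\mathcal F$ and those of $T_{\phi(x)}\mathcal F'$. There is a canonical one if both foliations are oriented, or if $\phi=\mathrm{id}$. Such a convention is implicit in [AK], since it is needed to give a sign to an isomorphism $T_x\mathcal F\to T_{\phi(x)}\mathcal F'$.

**Homotopies.** A *homotopy* always means an integrable one: a continuous homotopy $(\phi_s,\psi_s)$, $0\le s\le1$, whose tracks $s\mapsto\phi_s(x)$ and $s\mapsto\psi_s(x)$ lie in leaves. The sign convention is carried along continuously. A homotopy is *stationary* on a set if it does not depend on $s$ there.

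If a homotopy starts at a pair, then every stage is a pair. Indeed, near any $(x_0,s_0)$, the transverse coordinate $\pi'\phi_s(x)$ does not depend on $s$. So the property "$\phi_s$ is transversely $C^1$ near $x_0$" is locally constant in $s$. The same holds for $\psi_s$.

**Regularity.** A *coincidence* of $f$ is a point $x$ with $\phi(x)=\psi(x)$. If $f$ is $C^1$ near such a point, put
$$D_xf=\phi_*-\psi_*:T_xM\longrightarrow T_{\phi(x)}M'.$$

> **Definition.** A pair $f$ is *regular at* $x\in M$ if it is $C^1$ near $x$ and, in case $x$ is a coincidence, $\operatorname{rank}D_xf\ge p$. It is *regular* if it is regular at every point.

This is an open condition on the 1-jet of $f$. So the points at which $f$ is regular form an open set, and regularity on a compact set persists under perturbations that are $C^1$-small near that set.

**The integral.** Let $f$ be $C^1$. A coincidence $x$ is *simple* if $D_xf$ restricts to an isomorphism $T_x\mathcal F\to T_{\phi(x)}\mathcal F'$. Let $\epsilon_f(x)=\pm1$ be the sign of that isomorphism. Let $Z(f)$ be the set of simple coincidences, denoted by $\operatorname{Coin}_0(\phi,\psi)$ in [AK].

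Near a simple coincidence, equating the leaf coordinates of $\phi$ and $\psi$ defines a $C^1$ transversal that contains all nearby coincidences. Thus $Z(f)$ is a Borel subset of a countable union of transversals, and $\Lambda$ defines a measure on it. By invariance of $\Lambda$, in any box $U$ we have
$$\int_{Z(f)\cap U}h\,d\Lambda=\int_T\ \sum_{x\in Z(f)\cap P_t}h(x)\ d\Lambda(t)\tag{1}$$
for every nonnegative or integrable Borel function $h$.

> **Theorem.**
>
> **(a)** Every pair is homotopic to a regular pair.
>
> **(b)** If $f$ is regular, then $\Lambda(Z(f))<\infty$. Hence
> $$I(f)=\int_{Z(f)}\epsilon_f\,d\Lambda$$
> is defined and finite.
>
> **(c)** If $f$ and $g$ are homotopic regular pairs, then $I(f)=I(g)$.

Thus every pair has a well-defined, homotopy invariant *$\Lambda$-coincidence number* $\operatorname{Coin}_\Lambda(\phi,\psi)$, the value of $I$ on any regular pair homotopic to it. Every transversely $C^1$ leaf preserving map $\psi:M\to M$ has a *$\Lambda$-Lefschetz number*
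$$L_\Lambda(\psi)=\operatorname{Coin}_\Lambda(\mathrm{id},\psi).$$

Ls-transverse pairs are regular (Section 4), so (b) and (c) contain [AK, Theorem 13.1].

## 3. Proof

We use two facts from calculus.

- *Sard's theorem* [H, Ch. 3]. The regular values of a $C^\infty$ map from an open subset of $\mathbb R^n$ to $\mathbb R^p$ are dense.
- *The area formula* [EG, §3.3]. If $G$ is a $C^1$ map from an open subset of $\mathbb R^q$ to $\mathbb R^q$, and $E$ is a Borel subset of its domain, then
$$\int_{\mathbb R^q}\#\bigl(E\cap G^{-1}(t)\bigr)\,dt=\int_E|\det dG|.$$
In particular, the left side is finite for compact $E$, and the critical values of $G$ form a null set.

The first lemma is the classical homotopy invariance of the coincidence index. It involves no foliation, and we recall its proof.

**Lemma 1.** *Let $L$ be a $C^1$ manifold of dimension $p$. Let $(u_s,v_s):\mathbb R^p\to L\times L$ be a continuous homotopy, stationary outside a compact set $K$. Orient $T_{u_s(y)}L$ continuously in $(y,s)$. Suppose that for $s=0,1$ the maps are $C^1$ and $du_s-dv_s$ is invertible at each coincidence. Then*
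$$\sum_{y\in K,\ u_s(y)=v_s(y)}\operatorname{sign}\det(du_s-dv_s)_y$$
*has the same value for $s=0$ and $s=1$.*

*Proof.* The given orientations lift $u_s$ to the orientation double cover of $L$. Each coincidence is a coincidence of this lift with exactly one of the two lifts of $v_s$. So we may assume that the given orientations come from an orientation of $L$.

The coincidences at $s=0$ are isolated, so some closed ball $B$ contains $K$ in its interior and has none of them on its boundary. We obtain a homotopy of maps
$$(B,\partial B)\to(L\times L,\ (L\times L)\setminus\Delta),$$
where $\Delta$ is the diagonal. Pull back the Thom class of $\Delta$ [MS, §11] and evaluate it on $B$. The result does not depend on $s$. For $s=0,1$, excision identifies it with the sum of the local degrees of $u_s-v_s$, computed in charts. These are the signs above, and the points of $B\setminus K$ contribute equally at both ends. ∎

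**Lemma 2 (counting).** *Let $f$ be regular and let $U$ be a box of $\mathcal F$. Then $\Lambda(Z(f)\cap K)<\infty$ for each compact $K\subset U$. Moreover, for $\Lambda$-almost every $t$, all coincidences on $P_t$ are simple.*

*Proof.* Let $x_0\in U$ be a coincidence, and form $\phi-\psi$ near $x_0$ using a chart at $\phi(x_0)$. By regularity, some $p$ components of this difference form a submersion $F$ on a neighbourhood of $x_0$ in $U$. Then $N=F^{-1}(0)$ is a $q$-dimensional $C^1$ manifold containing all coincidences in that neighbourhood.

If such a coincidence $x$ is not simple, then $D_xf$ kills a nonzero vector of $T_x\mathcal F$. This vector is tangent to $N$ and is killed by $\pi_*$. So $x$ is a critical point of $\pi|_N:N\to T$.

By the area formula, the critical values of $\pi|_N$ form a null set, and
$$\int_T\#(E\cap P_t)\,dt<\infty$$
for a small compact neighbourhood $E$ of $x_0$ in $N$. Countably many such sets $E$ cover the coincidences in $U$, and finitely many cover those in $K$. Since $\Lambda$ has a density, and this density is bounded on $\pi(K)$, both claims follow, the first by (1). ∎

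Covering $M$ by finitely many compact subsets of boxes proves **(b)**. Part **(a)** is the case $C=\emptyset$ of the next lemma.

**Lemma 3 (perturbation).** *If a pair $f$ is regular at every point of a closed set $C$, then it is homotopic to a regular pair by a homotopy that is stationary near $C$.*

*Proof.* The set of points where $f$ is not regular is compact and misses $C$. Cover it by the interiors of small compact sets $K_1,\dots,K_m$, and choose $C^r$ functions $\lambda_i:M\to[0,1]$ equal to $1$ near $K_i$. We can arrange that $S_i=\operatorname{supp}\lambda_i$ misses $C$, lies in a chart, and satisfies
$$\phi(S_i)\subset V_i,\qquad\psi(S_i)\subset W_i,\tag{2}$$
where $V_i$ and $W_i$ are either the same box or disjoint boxes of $\mathcal F'$. Put $K_0=M\setminus\bigcup_{i\ge1}\operatorname{int}K_i$, so that $f$ is regular on $K_0$.

Suppose inductively that $f$ satisfies all the inclusions (2) and is regular on $A=K_0\cup\dots\cup K_{i-1}$. Near $S_i$, use the coordinates of $V_i$ and $W_i$ to write
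$$\phi=(\bar\phi,\,u),\qquad\psi=(\bar\psi,\,u-w),$$
where $\bar\phi,\bar\psi$ are the transverse coordinates and $u,w$ take values in $\mathbb R^p$. Let $u_\delta,w_\delta$ be their mollifications at scale $\delta$ in the chart containing $S_i$. By Sard's theorem, $w_\delta$ has a regular value $c$ with $|c|<\delta$. Replace $u$ and $w$ by
$$(1-\lambda_i)u+\lambda_iu_\delta\qquad\text{and}\qquad(1-\lambda_i)w+\lambda_i(w_\delta-c).\tag{3}$$
Linear interpolation moves points within plaques, so it gives a homotopy, stationary off $S_i$.

The new pair is $C^1$ near $K_i$, because $\bar\phi$ and $\bar\psi$ are $C^1$. A coincidence $x\in K_i$ forces $V_i=W_i$ and $w_\delta(x)=c$. The leaf component of $D_xf$ is then $dw_\delta$, which has rank $p$. So the new pair is regular on $K_i$.

As $\delta\to0$, the new pair tends to the old one uniformly on $M$, and in the $C^1$ sense near $A$. For small $\delta$ it therefore still satisfies (2) and is still regular on $A$. After $m$ steps the pair is regular everywhere. ∎

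**Proof of (c).**

*Step 1: one box.* Suppose that the homotopy from $f$ to $g$ is stationary outside a compact subset $K$ of a box $U$. The contributions of $M\setminus K$ to $I(f)$ and $I(g)$ agree. So (b) and (1) give
$$I(f)-I(g)=\int_T\Bigl(\sum_{Z(f)\cap K\cap P_t}\epsilon_f\ -\sum_{Z(g)\cap K\cap P_t}\epsilon_g\Bigr)\,d\Lambda(t).$$
By Lemma 2, for almost every $t$ all coincidences of $f$ and $g$ on $P_t\cong\mathbb R^p$ are simple. The homotopy maps this plaque into $L\times L$ for a single leaf $L$ of $\mathcal F'$. By Lemma 1 the integrand vanishes at such $t$. Hence $I(f)=I(g)$.

*Step 2: the general case.* Cover $M$ by compact sets $K_1,\dots,K_m$, with $K_j$ contained in a box $U_j$. Put $A_j=K_1\cup\dots\cup K_j$ and $A_0=\emptyset$. We construct regular pairs $f_0,\dots,f_m$ such that

> $I(f_j)=I(f)$, and $f_j$ is homotopic to $g$ by a homotopy stationary near $A_j$.

This finishes the proof, because $A_m=M$ forces $f_m=g$.

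Take $f_0=f$. Given $f_{j-1}$, let $H_s$ be its homotopy to $g$. Choose a continuous function $\lambda:M\to[0,1]$, supported in $U_j$ and equal to $1$ near $K_j$, and set
$$h(x)=H_{\lambda(x)}(x).$$
Then:

- $H_{s\lambda(x)}(x)$ is a homotopy from $f_{j-1}$ to $h$, stationary near $M\setminus U_j$;
- $H_{\lambda(x)+s(1-\lambda(x))}(x)$ is a homotopy from $h$ to $g$, stationary near $A_j$.

In particular, $h$ is a pair that equals $f_{j-1}$ near $M\setminus U_j$ and equals $g$ near $A_j$. It is therefore regular on the closed set $C=(M\setminus U_j)\cup A_j$. Lemma 3 deforms $h$ to a regular pair $f_j$ by a homotopy stationary near $C$.

Concatenation gives a homotopy from $f_j$ to $g$ that is stationary near $A_j$. It also gives a homotopy from $f_{j-1}$ to $f_j$ that is stationary outside a compact subset of $U_j$. By Step 1, $I(f_j)=I(f_{j-1})=I(f)$. ∎

## 4. Diffeomorphisms and ls-transversality

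The proof of Lemma 3 gives two refinements of (a).

1. If $\phi$ is already $C^1$, it can be kept fixed: leave $u$ unchanged in (3).
2. If $f$ is $C^k$, with $1\le k\le r$, the regular pair can be taken $C^k$ and arbitrarily $C^k$-close to $f$. This is because the mollifications converge in $C^k$.

The diffeomorphisms of a closed manifold form a $C^1$-open set of maps [H, Ch. 2]. We obtain the following.

**Corollary 4.** *Every leaf preserving $C^k$ diffeomorphism $\psi$ is homotopic along the leaves to arbitrarily $C^k$-close leaf preserving diffeomorphisms $\xi$ for which $(\mathrm{id},\xi)$ is regular. For any map $\xi$ homotopic to $\psi$ with $(\mathrm{id},\xi)$ regular,*
$$L_\Lambda(\psi)=\int_{Z(\mathrm{id},\xi)}\operatorname{sign}\det\bigl(\mathrm{id}-\xi_*:T_x\mathcal F\to T_x\mathcal F\bigr)\,d\Lambda(x).$$

We now compare regularity with the condition of [AK, §7]. There, a $C^1$ pair is called *ls-transverse* if it maps a neighbourhood of its coincidence set into a "good local saturation" $S$ of the diagonal, and is transverse to the diagonal inside $S$. Near a point of the diagonal, $S$ is the manifold of pairs of points lying in a common plaque of a small box. So ls-transversality consists of two conditions:

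- **(P)** Near each coincidence $x$, we have $\pi'\phi=\pi'\psi$ for a box around $\phi(x)$.
- **(S)** At each coincidence, the difference $w$ of the leaf coordinates of $\phi$ and $\psi$ is a submersion.

Under (P) we have $D_xf=(0,dw)$. Therefore
$$\text{ls-transverse}\iff\text{regular and (P)}.$$
In this case the coincidence set is locally $w^{-1}(0)$. It is thus a closed $q$-manifold, and $Z(f)$ is the part where it is transverse to $\mathcal F$.

**Corollary 5.**

1. *([AK, Theorem 13.1].) The integral $I(f)$ is defined and finite for every ls-transverse pair, and it takes the same value on homotopic ls-transverse pairs.*
2. *A homotopy class contains an ls-transverse pair if and only if it contains a pair satisfying (P). If $f$ satisfies (P), the representatives in (a), including those with the two refinements above, can be chosen ls-transverse.*

*Proof.* The first statement is a special case of (b) and (c).

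For the second, it suffices to show that the modification (3) preserves (P) for small $\delta$. Nothing changes off $S_i$. If $V_i$ and $W_i$ are disjoint, there are no coincidences in $S_i$. If $V_i=W_i$, then $\bar\phi=\bar\psi$ on an open set $O$ containing the coincidences in $S_i$. The modification leaves $\bar\phi$ and $\bar\psi$ unchanged, and for small $\delta$ it creates no coincidence in the compact set $S_i\setminus O$. ∎

So our numbers agree with those of [AK] whenever the latter are defined.

## 5. Ls-transverse representatives need not exist

Propositions 11.3 and 11.4 of [AK] assert that (P) holds automatically, for pairs and for homotopies respectively. The first underlies the existence of ls-transverse representatives, and the second is used in the proof of invariance. Both can fail in the presence of holonomy.

Let $\Sigma$ be a closed oriented surface of genus $3$, with a free orientation preserving involution $\tau$. Put
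$$M=(\Sigma\times\mathbb T^2)\big/\,(z,\theta)\sim(\tau z,-\theta),$$
and foliate $M$ by the images of the surfaces $\Sigma\times\{\theta\}$. This foliation is smooth, oriented and transversely oriented. Area on $\mathbb T^2$ gives a smooth transverse invariant measure. The map
$$\psi[z,\theta]=[\tau z,\theta]$$
is a leaf preserving diffeomorphism.

**Proposition 6.** *No pair homotopic to $(\mathrm{id},\psi)$ satisfies (P). In particular, none is ls-transverse.*

*Proof.* Let $(\xi,\zeta)$ be homotopic to $(\mathrm{id},\psi)$, and lift the homotopy to $\Sigma\times\mathbb T^2$. Its tracks lie in leaves, so $\theta$ is constant along them. Hence
$$\xi[z,\theta]=[a_\theta(z),\theta],\qquad\zeta[z,\theta]=[b_\theta(z),\theta]=[\tau b_\theta(z),-\theta],$$
for continuous families of maps $a_\theta,b_\theta:\Sigma\to\Sigma$ with $a_0\simeq\mathrm{id}$ and $b_0\simeq\tau$.

The maps $a_0$ and $\tau b_0$ are both homotopic to the identity. So their graphs in $\Sigma\times\Sigma$ have intersection number equal to the self-intersection number of the diagonal, which is $\chi(\Sigma)=-4\ne0$. Hence $a_0(z_0)=\tau b_0(z_0)$ for some $z_0$.

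The point $[z_0,0]$ is then a coincidence of $\xi$ and $\zeta$. Near it, their transverse coordinates in a common box are $\theta$ and $-\theta$. Thus (P) fails. ∎

The definition in [AK] therefore assigns no number to this $\psi$, whereas the Theorem does. The proof in Section 3 never uses (P): Lemma 2 only needs the coincidence set to be locally *contained* in a $q$-manifold.
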